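\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\M{\mathcal M}
\def\pt{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[On the growth of the Steklov spectrum]{On the growth of the Steklov spectrum on manifolds with nonnegative Ricci curvature and convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40, 53C21}
\keywords{Spectrum; Steklov eigenvalue problem; Ricci curvature; Convex boundary; Critical dimension}

\begin{abstract}
Let $M^n$ ($n\geq 3$) be a compact Riemannian manifold with $Ric_g\geq 0$ whose boundary has principal curvatures at least $1$. We prove that these assumptions force the Steklov eigenvalues $\sigma_k$ to tend to infinity uniformly in $M$ if and only if $n\leq 10$. First, for $n\geq 11$, we construct such manifolds with arbitrarily many eigenvalues below any number larger than $(3n-5)/(n-10)$, and we show that this threshold is correct up to a factor $5/6$. Second, for $n=3$ and $n=4$, we bound every $\sigma_k$ from below by a fixed multiple of the $k$th eigenvalue of the unit ball. This extends, up to a constant, a theorem of C.~Xiong for warped products; for $n\geq 10$ no such extension exists. Third, we obtain polynomial growth for $5\leq n\leq 9$ and logarithmic growth for $n=10$. No upper curvature bound and no lower volume bound is assumed.
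\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A basic task of spectral geometry is to decide how much of a spectrum is controlled by curvature. On a closed manifold, a positive lower bound for the Ricci curvature bounds the first Laplace eigenvalue from below, and it also forces the higher eigenvalues to grow at least at the rate of Weyl's law. For the Steklov problem the analogue of the first fact has been known since 1997. The subject of this paper is the analogue of the second, which turns out to depend on the dimension.

Let $(M^n,g)$ be a connected compact smooth Riemannian manifold with boundary $\Sigma=\pt M$ and outward unit normal $\nu$. The Steklov eigenvalue problem reads
\begin{equation}\label{S1}
\begin{cases}
\Delta \varphi=0,&\text{ in } M,\\
\pt_\nu \varphi=\sigma \varphi, &\text{ on } \Sigma.
\end{cases}
\end{equation}
Its eigenvalues $0=\sigma_0<\sigma_1\leq \sigma_2\leq\cdots$, always counted with multiplicity, are given by
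\begin{equation}\label{V1}
\sigma_k(M)=\min_{\substack{E\subset H^1(M)\\ \dim E=k+1}}\ \max_{0\neq f\in E}\frac{\int_M|\nabla f|^2}{\int_{\Sigma} f^2}.
\end{equation}
On each fixed manifold, and in particular on the Euclidean unit ball $\B^n$, they grow like $k^{1/(n-1)}$. The survey \cite{CGGS24} gives an overview of the subject.

Denote by $\M_n$ the class of all such manifolds with $Ric_g\geq 0$ and with the principal curvatures of $\Sigma$ bounded below by $1$. Any other positive lower bound reduces to this one by scaling. Following Payne's work \cite{Pay70} on plane domains, Escobar \cite{Esc97} proved for $n\geq 3$ that
\begin{equation}\label{Esc}
\sigma_1(M)>\tfrac12,\qquad M\in\M_n,
\end{equation}
and he conjectured \cite{Esc99} that $\sigma_1(M)\geq 1=\sigma_1(\B^n)$. Xia and Xiong \cite{XX24} proved the conjecture under nonnegative sectional curvature. In general it is false: counterexamples were recently obtained by deforming the Euclidean metric, by Sun, Wang and Wang \cite{SWW26} and by Girouard and H\'eli\`ere \cite{GH26}. Still, \eqref{Esc} says that the ball predicts the size of $\sigma_1$ correctly up to a constant.

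For the higher eigenvalues, Xiong \cite{Xio22} proved that
\begin{equation}\label{Xiong}
\sigma_k(M)\geq \sigma_k(\B^n)\quad\text{for all }k
\end{equation}
when $M\in \M_n$ is a rotationally symmetric ball, and he proposed this as a model for general manifolds. For Euclidean domains in $\M_n$, Z.~Wang \cite{Wan26} recently established \eqref{Xiong} for those $k$ with $\sigma_k(\B^n)\leq 3$. There are also comparisons of $\sigma_k$ with the Laplace spectrum of $\Sigma$ \cite{PS19,Xio18,CGH20}, but their lower bounds require upper bounds on the curvatures. To our knowledge, no lower bound which improves as $k$ increases was known on the whole of $\M_n$. The best possible such bound is the nondecreasing sequence
\begin{equation*}
S_k(n):=\inf_{M\in\M_n}\sigma_k(M).
\end{equation*}

\begin{ques}\label{ques}
Does \eqref{Xiong} hold on $\M_n$ up to a dimensional constant? Is it at least true that $S_k(n)\to\infty$ as $k\to\infty$?
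\end{ques}

Our main result answers the second question in every dimension.

\begin{thm}\label{thm0}
Let $n\geq 3$. Then $S_k(n)\to\infty$ as $k\to\infty$ if and only if $n\leq 10$. For $n\geq 11$ we have
\begin{equation}\label{main}
\frac{5n-8}{2(n-10)}\leq \lim_{k\to\infty}S_k(n)\leq \frac{3n-5}{n-10}.
\end{equation}
\end{thm}

The ratio of the two bounds in \eqref{main} exceeds $5/6$ for every $n\geq 11$. Thus, from dimension eleven on, Escobar's assumptions allow any number of eigenvalues in a fixed bounded interval. On the other hand, in every dimension the number of eigenvalues below $5/2$ is bounded in terms of $n$ alone.

Theorem~\ref{thm0} is the combination of the next three theorems, which also give rates of growth. We begin with the examples.

\begin{thm}\label{thm1}
For $n\geq 11$ and $k\geq 1$, we have
\begin{equation}\label{up11}
S_k(n)\leq \frac{3n-5}{n-10}.
\end{equation}
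For $n=10$ and $k\geq 1$, we have, with an absolute constant $C$,
\begin{equation}\label{up10}
S_k(10)\leq Ck^{1/10}.
\end{equation}
\end{thm}

Since $\sigma_k(\B^{10})$ is of order $k^{1/9}$, the first part of Question~\ref{ques} has a negative answer for all $n\geq 10$. In the lowest dimensions the answer is positive.

\begin{thm}\label{thm2}
Let $M\in\M_n$, $n\geq 3$. Suppose that $n\in\{3,4\}$, or that $M$ has nonnegative sectional curvature. Then there is $c>0$, depending only on $n$, such that
\begin{equation}\label{weyl}
\sigma_k(M)\geq c\,k^{1/(n-1)},\quad k\geq 1.
\end{equation}
In particular, $S_k(n)$ is comparable to $\sigma_k(\B^n)$ for $n=3$ and $n=4$.
\end{thm}

So the phenomenon in Theorem~\ref{thm1} is specific to the Ricci curvature. Lastly, we give lower bounds in the remaining dimensions.

\begin{thm}\label{thm3}
There is an absolute constant $c>0$ with the following property. For $5\leq n\leq 9$ and $k\geq 1$, we have
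\begin{equation}\label{low9}
S_k(n)\geq c\,k^{\frac{10-n}{9n-6}}.
\end{equation}
For $n=10$ and $k\geq 1$, we have
\begin{equation}\label{low10}
S_k(10)\geq c\log (k+1).
\end{equation}
For $n\geq 11$, the lower bound in \eqref{main} holds.
\end{thm}

We do not claim that the rates \eqref{low9} and \eqref{low10} are optimal; see Section~\ref{sec5.4}.

Let us describe the proofs. The examples for \eqref{up11} are thin convex boxes around a geodesic with arc length $r$. One side of the cross-section is proportional to $r^2$ and the other $n-2$ sides are proportional to $r^a$. The Steklov quotient then becomes the quotient of Hardy's inequality. This quotient is scale invariant, so it has many almost minimizers with disjoint supports. The first side costs $2/r^2$ in Ricci curvature, while each of the others supplies $a(1-a)/r^2\leq 1/(4r^2)$. Hence the construction works when $(n-2)/4>2$.

The lower bounds rest on two estimates. The first controls the angle at which minimizing geodesics meet $\Sigma$. It yields a sharp-order eigenvalue bound for a weighted Steklov problem in every dimension, and for $n\leq 4$ the weight can be removed. The second is a Liouville theorem, derived from Reilly's formula, which prevents functions of small energy from concentrating on $\Sigma$. The factor $n-10$ appears again in this computation. For power nonlinearities in low dimensions, Liouville theorems of this type were proved by Guo, Hang and Wang \cite{GHW21} under nonnegative sectional curvature and by Cai \cite{Cai25} under nonnegative Ricci curvature, in connection with a conjecture of X.~Wang \cite{Wan21}. We follow their general scheme and claim no novelty for the power case. The point here is that slowly varying nonlinearities still give information when $n\geq 10$.

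The paper is organized as follows. Section~\ref{sec2} lists the known results that we use. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4} and \ref{sec5}. The Appendix contains the curvature computation for the examples. We omit volume and area elements, and write $|M|$ and $|\Sigma|$ for the volume and the area. Outside Section~\ref{sec3}, the letter $C$ denotes positive constants depending only on $n$.

\section{Preliminaries}\label{sec2}

In this section $M\in\M_n$ with $n\geq 3$, and $D$ is the diameter of $M$.

\subsection{Consequences of convexity}

Since $\Sigma$ is strictly convex, a shortest path from an interior point is a geodesic which can meet $\Sigma$ only at its endpoint. Moreover, a geodesic that reaches $\Sigma$ from the interior does so transversally. In particular, the Laplacian and volume comparison theorems hold as on a complete manifold.

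By Li and Yau \cite{LY86} and volume comparison, the Neumann heat kernel of $M$ is at most $C|M|^{-1}(D^2/t)^{n/2}$ for $0<t\leq D^2$. By Varopoulos' theorem (see \cite[Section~2.4]{Dav89}), this gives the Sobolev inequality
\begin{equation}\label{Sob}
\left(\frac1{|M|}\int_M|f|^{\frac{2n}{n-2}}\right)^{\frac{n-2}{n}}\leq C\,Q(f),\qquad Q(f):=\frac1{|M|}\int_M\left(D^2|\nabla f|^2+f^2\right).
\end{equation}
The first nonzero Neumann eigenvalue of $M$ is at least $\pi^2/(4D^2)$ by \cite{LY80}. Hence
\begin{equation}\label{Poi}
Q(f)\leq \frac{2D^2}{|M|}\int_M|\nabla f|^2\qquad\text{if }\int_Mf=0.
\end{equation}

\subsection{Reilly's formula}

Let $\nabla^\pt$, $\dv^\pt$ and $\Delta^\pt$ be the intrinsic operators of $\Sigma$. Let $II$ be its second fundamental form and $H=\operatorname{tr}II$. For $w\in C^\infty(M)$, Reilly's formula \cite{Rei77} states that
\begin{align*}
&\int_M\left((\Delta w)^2-|\nabla^2w|^2-Ric_g(\nabla w,\nabla w)\right)\\
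&\qquad=\int_\Sigma\left(H(\pt_\nu w)^2+2\,\pt_\nu w\,\Delta^\pt w+II(\nabla^\pt w,\nabla^\pt w)\right).
\end{align*}
For $M\in\M_n$ it follows that
\begin{equation}\label{Rei}
\int_M\left((\Delta w)^2-|\nabla^2w|^2\right)\geq\int_\Sigma\left((n-1)(\pt_\nu w)^2-2\langle\nabla^\pt\pt_\nu w,\nabla^\pt w\rangle+|\nabla^\pt w|^2\right).
\end{equation}

\subsection{The Cwikel--Lieb--Rozenblum inequality}

We use the abstract version due to Levin and Solomyak \cite{LS97}, in the form given by Frank, Lieb and Seiringer \cite{FLS09}.

\begin{lem}[\cite{LS97,FLS09}]\label{CLR}
Let $(X,\mu)$ be a finite measure space, and let $\mathfrak t$ be a densely defined closed nonnegative quadratic form in $L^2(X,\mu)$. Suppose that the operations $f\mapsto|f|$ and $f\mapsto\min(f,1)$ preserve its domain and do not increase $\mathfrak t$. Suppose also that, for some $\gamma>1$ and $c_0>0$,
\begin{equation*}
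\mathfrak t[f]\geq c_0\|f\|^2_{L^{2\gamma/(\gamma-1)}(X,\mu)}\quad\text{for all }f.
\end{equation*}
Let $V\geq 0$. Then a subspace whose nonzero elements satisfy $\mathfrak t[f]<\int_XVf^2d\mu$ has dimension at most $e^{\gamma-1}c_0^{-\gamma}\int_XV^\gamma d\mu$.
\end{lem}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Thin convex boxes}

We first show how a weighted eigenvalue problem on a lower-dimensional manifold bounds $S_k(n)$. The tensor on the left of \eqref{cond} below is familiar from collapsing warped products; compare Lott \cite{Lot03}. Here the fibres are boxes, and a part of this tensor is spent on the convexity of the boundary.

\begin{prop}\label{prop1}
Let $(B,g_B)$ be a Riemannian manifold of dimension $n-l\geq 1$, where $l\geq 2$. Let $h\in C^\infty(B)$ be such that $B_0=\{h\leq 0\}$ is compact, $\{h<0\}$ is connected, and $\nabla^2h>0$ on $B_0$. Let $f_1,\dots,f_l$ be positive smooth functions on $B$ with
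\begin{equation}\label{cond}
Ric_{g_B}-\sum_{i=1}^l\frac{\nabla^2f_i}{f_i}>\frac{g_B}{f_l}\quad\text{on }B_0.
\end{equation}
Set $J=f_1\cdots f_{l-1}$. Then for every $(k+1)$-dimensional subspace $E\subset C_c^\infty(\{h<0\})$ we have
\begin{equation}\label{quot}
S_k(n)\leq\max_{0\neq u\in E}\frac{\int_B|\nabla u|^2f_lJ}{\int_Bu^2J}.
\end{equation}
\end{prop}

\begin{proof}
In this proof constants may depend on all the data, but not on the small parameter $\eps$.

\emph{Step 1: the ambient metric.} Multiplying $f_1,\dots,f_{l-1}$ by a large constant changes neither \eqref{cond} nor \eqref{quot}. So we may assume that the tensors
\begin{equation*}
K_i:=-\frac{\nabla^2f_i+g_B}{f_i}
\end{equation*}
satisfy $Ric_{g_B}+\sum_{i=1}^lK_i>0$ on $B_0$. We may also assume $|\nabla h|\leq 1/2$ on $B_0$. Near $B_0\times\{0\}$ in $B\times\R^l$, consider the metric
\begin{equation}\label{G}
G=g_B-\sum_{i=1}^lx_i^2K_i+\frac{|dx|^2}{(1+\rho|x|^2/4)^2}.
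\end{equation}
By Proposition~\ref{prop-A} in the Appendix, we can fix the constant $\rho$ so large that $Ric_G>0$ on $B_0\times\{0\}$, and hence in a neighbourhood of this set.

\emph{Step 2: the faces.} Consider the $2l+1$ functions
\begin{equation*}
h+|x|^2,\qquad \pm x_i-\eps f_i+|x|^2\quad(1\leq i\leq l),
\end{equation*}
and call them $\Phi_0,\Phi_1,\dots,\Phi_{2l}$. The set where all of them are nonpositive is contained in the compact box
\begin{equation*}
P_\eps=\{h\leq 0,\ |x_i|\leq\eps f_i\text{ for all }i\}.
\end{equation*}
On $P_\eps$ we have $|\nabla\Phi_j|_G\leq 1+C\eps$ and $|\nabla^2\Phi_j|_G\leq C$. We claim that, for small $\eps$,
\begin{equation}\label{face}
\nabla_G^2\Phi_j\geq(\eps-C\eps^2)G\quad\text{on }P_\eps\cap\{-\eps^2\leq\Phi_j\leq 0\}.
\end{equation}
For $j=0$ this follows from $\nabla^2h>0$ and Proposition~\ref{prop-A}. Now let $\Phi_j=\pm x_i-\eps f_i+|x|^2$. On the set in question $\pm x_i=\eps f_i+O(\eps^2)$. So by Proposition~\ref{prop-A} the $TB$-block of $\nabla^2_G\Phi_j$ is
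\begin{equation*}
\mp x_iK_i-\eps\nabla^2f_i+O(\eps^2)=-\eps(f_iK_i+\nabla^2f_i)+O(\eps^2)=\eps g_B+O(\eps^2).
\end{equation*}
The mixed block is $O(\eps^2)$, and the $\R^l$-block is $2|dx|^2+O(\eps)$. This proves \eqref{face}.

\emph{Step 3: smoothing the corners.} We use the standard regularized maximum, as in \cite{JS26}:
\begin{equation*}
\Phi=\eps^3\log\sum_{j=0}^{2l}e^{\Phi_j/\eps^3},\qquad \max_j\Phi_j\leq\Phi\leq\max_j\Phi_j+\eps^3\log(2l+1).
\end{equation*}
Choose a regular value $t\in(-\eps^3,0)$ of $\Phi$. Let $\Omega\subset\{h<0\}$ be a fixed compact connected set containing the supports of all $u\in E$. For a suitable constant $C_1$ and small $\eps$, the set $\{\Phi\leq t\}$ lies in $P_\eps$ and contains the connected set
\begin{equation*}
P'_\eps=\{(p,x):p\in\Omega,\ |x_i|\leq\eps f_i(p)-C_1\eps^2\text{ for all }i\}
\end{equation*}
in its interior. Let $M_\eps$ be the component of $\{\Phi\leq t\}$ containing $P'_\eps$. It is a compact smooth manifold with boundary, and $Ric_G>0$ on it.

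The weights $\pi_j=e^{(\Phi_j-\Phi)/\eps^3}$ have sum one, and
\begin{equation*}
\nabla\Phi=\sum_j\pi_j\nabla\Phi_j,\qquad \nabla_G^2\Phi\geq\sum_j\pi_j\nabla_G^2\Phi_j.
\end{equation*}
At a point of $\pt M_\eps$, the indices with $\Phi_j<-\eps^2$ have $\pi_j\leq e^{1-1/\eps}$, and \eqref{face} applies to all the others. Therefore $\nabla^2_G\Phi\geq(\eps-C\eps^2)G$ and $|\nabla\Phi|\leq 1+C\eps$ there. So the principal curvatures of $\pt M_\eps$ are at least $\eps(1-C\eps)$. After rescaling, we obtain
\begin{equation}\label{resc}
S_k(n)\leq\frac{\sigma_k(M_\eps,G)}{\eps(1-C\eps)}.
\end{equation}

\emph{Step 4: test functions.} Regard $u\in E$ as a function on $M_\eps$ independent of $x$. On $P_\eps$ the metric $G$ differs from the product metric $g_B+|dx|^2$ by $O(\eps^2)$. Thus
\begin{equation*}
\int_{M_\eps}|\nabla u|^2\leq(1+C\eps)(2\eps)^l\int_B|\nabla u|^2f_lJ.
\end{equation*}
Each line in the $x_l$-direction through a point of $P'_\eps$ meets $\pt M_\eps$ at least twice. The area formula for the projection along these lines gives
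\begin{equation*}
\int_{\pt M_\eps}u^2\geq 2(1-C\eps)(2\eps)^{l-1}\int_Bu^2J.
\end{equation*}
Now \eqref{quot} follows from \eqref{V1} and \eqref{resc} as $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1} for $n\geq 11$}

Take $B=(0,\infty)$ with the metric $dr^2$, and take $l=n-1$ and $h=(r-1)(r-R)$ with $R>1$. Set
\begin{equation*}
a=\frac5n,\qquad A=(n-2)a,\qquad \Lambda_0=(n-2)a(1-a)-2=\frac{(3n-5)(n-10)}{n^2}.
\end{equation*}
For $0<\Lambda<\Lambda_0$, let $f_1=\cdots=f_{n-2}=r^a$ and $f_{n-1}=r^2/\Lambda$. Then
\begin{equation*}
-\sum_{i}\frac{f_i''}{f_i}=\frac{\Lambda_0}{r^2}>\frac1{f_{n-1}},
\end{equation*}
which is \eqref{cond}. For $u=r^{-(A+1)/2}v(\log r)$ with $v\in C_c^\infty(0,\log R)$, the quotient in \eqref{quot} equals
\begin{equation*}
\frac{\int(u')^2r^{A+2}dr}{\Lambda\int u^2r^Adr}=\frac1\Lambda\left(\frac{(A+1)^2}4+\frac{\int(v')^2}{\int v^2}\right).
\end{equation*}
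For fixed $k$ and large $R$, the last term is as small as we like on a space of dimension $k+1$. Since $(A+1)/2=(3n-5)/n$, letting $R\to\infty$ and then $\Lambda\to\Lambda_0$ gives
\begin{equation*}
S_k(n)\leq\frac{(A+1)^2}{4\Lambda_0}=\frac{3n-5}{n-10}.
\end{equation*}

\subsection{Proof of Theorem~\ref{thm1} for $n=10$}

Now we let the box become thin along an edge. Put $\delta=1/200$ and $\eta=1/(8(k+1))$. Take
\begin{gather*}
B=(0,\infty)\times\R,\quad g_B=dr^2+r^{-2\delta}dt^2,\quad h=t^2+4r^2-\sqrt r+\frac{\eta}{8r}-1,\\
l=8,\qquad f_1=\cdots=f_7=r^{1/2},\qquad f_8=\frac2\delta\, r^{19/10}.
\end{gather*}
The set $B_0=\{h\leq0\}$ is compact and lies in $\{r<1,\ t^2\leq 2\}$. The set $\{h<0\}$ is convex in the coordinates $(r,t)$, hence connected. It contains the rectangle $[\eta,2\eta]\times[-1/2,1/2]$.

We work in the orthonormal frame $\pt_r$, $r^\delta\pt_t$. The Gaussian curvature is $-\delta(1+\delta)/r^2$, and a function $f(r)$ has Hessian $\operatorname{diag}(f'',-\delta f'/r)$. So the left-hand side of \eqref{cond} is
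\begin{equation*}
\frac1{r^2}\operatorname{diag}\left(\frac74-\frac{171}{100}-\delta(1+\delta),\ \ \delta\Big(\frac72+\frac{19}{10}\Big)-\delta(1+\delta)\right)\geq\frac{\delta}{r^2}\,g_B.
\end{equation*}
This is larger than $g_B/f_8$ for $r<1$. Next, on $B_0$ the components of $\nabla^2h$ satisfy
\begin{gather*}
h_{11}\geq\tfrac14r^{-3/2},\qquad h_{12}^2=(2\delta t\,r^{\delta-1})^2\leq 8\delta^2r^{-2},\\
h_{22}\geq 2r^{2\delta}-8\delta+\tfrac\delta2r^{-3/2}\geq\tfrac\delta4r^{-3/2}.
\end{gather*}
For the last inequality, consider $r\geq 1/16$ and $r\leq 1/16$ separately. As $\delta<1/128$, we get $\nabla^2h>0$ on $B_0$. So Proposition~\ref{prop1} applies.

The rectangle above contains $k+1$ disjoint coordinate squares of side $\eta$. Place a rescaled copy of one fixed bump function in each of them. On the rectangle, $J$ and the volume density vary by bounded factors, $f_8\leq C\eta^{19/10}$, and $|\nabla u|^2\leq u_r^2+u_t^2$. Hence \eqref{quot} gives $S_k(10)\leq C\eta^{19/10-2}$ with an absolute constant $C$. This is \eqref{up10}, and the proof of Theorem~\ref{thm1} is complete.

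\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Throughout this section $M\in\M_n$, $n\geq 3$, and $D$ is the diameter of $M$. The additional assumptions of Theorem~\ref{thm2} are used only in Section~\ref{sec4.3}.

\subsection{The angle at which geodesics meet the boundary}

Fix an interior point $y$ and let $d=\operatorname{dist}(y,\cdot)$. We record three facts about $d$ along $\Sigma$.

First, $d|_\Sigma$ is semiconcave. Indeed, given $z\in\Sigma$, let $z'$ be the point at a small fixed distance from $z$ on a minimizing geodesic from $y$ to $z$. Then $d(z')+\operatorname{dist}(z',\cdot)$ supports $d$ from above at $z$, and its Hessian near $z$ is bounded independently of $z$.

Second, $d$ is smooth near almost every point of $\Sigma$. If $d|_\Sigma$ is differentiable at $z$, then the final velocities of all minimizing geodesics from $y$ to $z$ have the same tangential part, so there is only one such geodesic. If $z$ is conjugate to $y$ along it, then $z$ is a critical value of the smooth map which sends an initial direction to the exit point of the geodesic. By Sard's theorem such points form a null set.

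Third, the minimizing geodesics from $y$ to $\Sigma$ form a compact family, and each is transversal to $\Sigma$. So the function
\begin{equation*}
b:=\pt_\nu d=\sqrt{1-|\nabla^\pt d|^2},
\end{equation*}
defined almost everywhere on $\Sigma$, has a positive lower bound depending on $M$ and $y$.

Let $\chi$ be the piecewise linear function of $d$ which equals $0$ for $d\leq D/6$ and $1$ for $d\geq D/3$.

\begin{lem}\label{lem-b}
We have
\begin{equation}\label{b1}
\int_\Sigma\frac{\chi^2}{b^2}\leq\frac{C|\Sigma|}{D^2}.
\end{equation}
Moreover, every Lipschitz function $f\geq 0$ on $M$ satisfies
\begin{equation}\label{b2}
\int_\Sigma\chi bf\leq\int_M\left(|\nabla f|+\frac CDf\right).
\end{equation}
\end{lem}

\begin{proof}
At a point of $\Sigma$ near which $d$ is smooth, we have $\Delta d=\Delta^\pt d+Hb+\nabla^2d(\nu,\nu)$. Also $\nabla^2d(\nabla d,\nu)=0$, which means that
\begin{equation*}
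b\,\nabla^2d(\nu,\nu)=-\langle\nabla^\pt b,\nabla^\pt d\rangle+II(\nabla^\pt d,\nabla^\pt d).
\end{equation*}
Using $\Delta d\leq(n-1)/d$, $H\geq 1$ and $II(\nabla^\pt d,\nabla^\pt d)\geq 1-b^2$, we find
\begin{equation}\label{div}
\dv^\pt\frac{\nabla^\pt d}{b}=\frac{\Delta d}b-H-\frac{II(\nabla^\pt d,\nabla^\pt d)}{b^2}\leq\frac{n-1}{d\,b}-\frac1{b^2}.
\end{equation}

This inequality also holds on $\Sigma$ in the sense of distributions. To see this, mollify $d|_\Sigma$ in a coordinate chart. The mollifications $d_j$ have gradients of norm bounded away from $1$, and Hessians bounded above. The expression
\begin{equation*}
\dv^\pt\frac{\nabla^\pt d_j}{\sqrt{1-|\nabla^\pt d_j|^2}}
\end{equation*}
is the contraction of the Hessian of $d_j$ with a bounded positive definite tensor. So it is bounded above uniformly in $j$, and it converges almost everywhere to the left-hand side of \eqref{div}. The assertion follows from Fatou's lemma and a partition of unity.

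Testing \eqref{div} with $\chi^2$, we obtain
\begin{equation*}
\int_\Sigma\frac{\chi^2}{b^2}\leq\int_\Sigma\left(2\chi|\nabla^\pt\chi|+\frac{(n-1)\chi^2}{d}\right)\frac1b\leq\frac CD\int_\Sigma\frac\chi b.
\end{equation*}
The Cauchy--Schwarz inequality now gives \eqref{b1}.

For \eqref{b2}, write the volume element in polar coordinates at $y$ as $\mathcal J(r,v)\,dr\,dv$. Let $U$ be the set of directions $v$ whose geodesic is minimizing until it reaches $\Sigma$, at time $\ell(v)$. The Jacobian of the exit map is $\mathcal J(\ell(v),v)/b$. Hence
\begin{equation*}
\int_\Sigma\chi bf=\int_U(\chi f\mathcal J)(\ell(v),v)\,dv=\int_U\int_0^{\ell(v)}\pt_r(\chi f\mathcal J)\,dr\,dv.
\end{equation*}
Since $\pt_r\mathcal J\leq(n-1)\mathcal J/r$, and $r\geq D/6$ on the support of $\chi$, we get \eqref{b2}.
\end{proof}

Choose interior points $y_1,y_2$ with $\operatorname{dist}(y_1,y_2)\geq 2D/3$, and let $b_i,\chi_i$ be the corresponding functions. At each point of $\Sigma$, one of $\chi_1,\chi_2$ equals $1$. So the weight
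\begin{equation*}
\beta:=\chi_1b_1+\chi_2b_2
\end{equation*}
is bounded above and bounded away from zero. By Lemma~\ref{lem-b} it satisfies
\begin{equation}\label{beta}
\int_\Sigma\beta\leq\frac{C|M|}D,\qquad\int_\Sigma\beta^{-1}\leq\frac{C|\Sigma|}{D},\qquad\int_\Sigma\beta^{-2}\leq\frac{C|\Sigma|}{D^2}.
\end{equation}
Combining \eqref{beta} with H\"older's inequality $|\Sigma|^3\leq(\int_\Sigma\beta)^2\int_\Sigma\beta^{-2}$, we also get
\begin{equation}\label{area}
D^2|\Sigma|\leq C|M|.
\end{equation}

\subsection{A weighted eigenvalue estimate}

\begin{prop}\label{prop2}
Let $W$ be a bounded positive measurable function on $\Sigma$. Suppose that $\int_M|\nabla f|^2\leq\int_\Sigma Wf^2$ for all $f$ in a $(k+1)$-dimensional subspace $E\subset H^1(M)$. Then
\begin{equation}\label{count}
k\leq\frac{CD^n}{|M|}\int_\Sigma W^{n-1}\beta^{2-n}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mu$ be the measure on $\Sigma$ with density $D\beta/|M|$, and let $q=2(n-1)/(n-2)$. Apply \eqref{b2} to $|f|^q$ for smooth $f$. Since $2(q-1)=2n/(n-2)$, the Cauchy--Schwarz inequality and \eqref{Sob} give
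\begin{equation*}
\int_\Sigma|f|^qd\mu\leq\frac{C}{|M|}\int_M|f|^{q-1}(D|\nabla f|+|f|)\leq C\,Q(f)^{q/2}.
\end{equation*}
For $f\in H^{1/2}(\Sigma)$, let $\mathfrak t[f]$ be the minimum of $Q$ over all extensions of $f$ to $M$. This form is closed in $L^2(\Sigma,\mu)$. Applying $|\cdot|$ and $\min(\cdot,1)$ to extensions shows that these operations do not increase it. So Lemma~\ref{CLR} applies with $\gamma=n-1$ and with $c_0$ depending only on $n$.

The trace map is injective on $E$, because $f|_\Sigma=0$ forces $\nabla f=0$. The condition $\int_Mf=0$ defines a subspace of $E$ of dimension at least $k$. By \eqref{Poi}, its nonzero elements satisfy
\begin{equation*}
\mathfrak t[f|_\Sigma]\leq Q(f)<\frac{3D^2}{|M|}\int_\Sigma Wf^2=\int_\Sigma\frac{3DW}{\beta}f^2d\mu.
\end{equation*}
Lemma~\ref{CLR} with $V=3DW/\beta$ yields \eqref{count}.
\end{proof}

The following consequence will be used in Section~\ref{sec5}. From now on we write $\langle f\rangle=|\Sigma|^{-1}\int_\Sigma f$, and $E_k$ denotes the span of eigenfunctions for $\sigma_0,\dots,\sigma_k$.

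\begin{lem}\label{lem-L1}
For each $k\geq 1$ there is $f\in E_k$ with $\langle f^2\rangle=1$ and
\begin{equation*}
\langle|f|\rangle^2\leq C\sigma_k\,k^{-1/(n-1)}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\tau>0$ be the maximum of $\int_M|\nabla f|^2/\int_\Sigma\beta f^2$ on $E_k$. Let $f$ be a maximizer with $\langle f^2\rangle=1$. Proposition~\ref{prop2} with $W=\tau\beta$, together with \eqref{beta}, gives $k\leq C(D\tau)^{n-1}$. Moreover,
\begin{equation*}
\left(\int_\Sigma|f|\right)^2\leq\int_\Sigma\beta f^2\int_\Sigma\beta^{-1}\leq\frac{\sigma_k|\Sigma|}{\tau}\cdot\frac{C|\Sigma|}D.
\end{equation*}
The lemma follows from these two inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{sec4.3}

We claim that under the assumptions of the theorem
\begin{equation}\label{claim}
\int_\Sigma\beta^{2-n}\leq CD^{2-n}|\Sigma|.
\end{equation}
For $n=3$ and $n=4$ this is contained in \eqref{beta}.

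Suppose instead that the sectional curvature is nonnegative, and let $\varrho=\operatorname{dist}(\cdot,\Sigma)$. By the Hessian comparison used by Xia and Xiong \cite[Section~3]{XX24}, the function $\mathcal V=\varrho-\varrho^2/2$ is nonnegative, and $\mathcal V(\gamma(s))+s^2/2$ is concave along every unit speed geodesic $\gamma$. Apply this to the minimizing geodesic from $z\in\Sigma$ to $y$, along which $\mathcal V$ has initial value $0$ and initial derivative $b(z)$. We get
\begin{equation*}
0\leq\mathcal V(y)\leq b(z)d(z)-d(z)^2/2.
\end{equation*}
So $b\geq d/2$. Hence $\beta\geq D/6$, and \eqref{claim} holds again.

Now apply Proposition~\ref{prop2} to $E_k$ with $W=\sigma_k$. By \eqref{claim} and \eqref{area},
\begin{equation*}
k\leq C\sigma_k^{n-1}\frac{D^2|\Sigma|}{|M|}\leq C\sigma_k^{n-1}.
\end{equation*}
This proves \eqref{weyl}. The last assertion of the theorem follows because $\B^n\in\M_n$.

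\section{Proof of Theorem~\ref{thm3}}\label{sec5}

In this section $M\in\M_n$ with $n\geq 5$, and
\begin{equation*}
\vartheta:=\frac{2(n-10)}{5n-8}.
\end{equation*}

\subsection{A Liouville theorem}

\begin{prop}\label{prop3}
Let $\xi\in C^\infty(0,\infty)$ satisfy
\begin{equation}\label{xi}
\xi(s)\geq-1,\qquad 2s\xi'(s)+\vartheta\xi(s)\leq 1\qquad\text{for all }s>0.
\end{equation}
Then every positive smooth solution of
\begin{equation}\label{NL}
\begin{cases}
\Delta u=0,&\text{ in }M,\\
\pt_\nu u=\xi(u)u,&\text{ on }\Sigma
\end{cases}
\end{equation}
is constant.
\end{prop}

\begin{proof}
Define
\begin{equation*}
\alpha=\frac{2(n+2)}{3(n-4)},\qquad\kappa=\frac{4(n-1)}{3(n-4)},\qquad p=1+\alpha=\frac{5n-8}{3(n-4)}.
\end{equation*}
These numbers satisfy $(2-\kappa)/p=\vartheta$, $0<\kappa/p<1$ and
\begin{equation}\label{alg}
\frac{n-1}n(\alpha^2+\kappa^2)=\kappa\left(1+\frac{n+2}n\alpha\right).
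\end{equation}
Indeed, \eqref{alg} reduces to $4(n-1)^2=3n(n-4)+(n+2)^2$.

Let $w=u^{1/p}$ and $Z=|\nabla w|^2/w$. Then $\Delta w=-\alpha Z$ in $M$. On $\Sigma$ we have
\begin{equation*}
\pt_\nu w=\frac{\xi}{p}\,w,\qquad\nabla^\pt\pt_\nu w=\left(\frac\xi p+u\xi'\right)\nabla^\pt w,
\end{equation*}
where $\xi$ and $\xi'$ are evaluated at $u$. Introduce the trace-free tensors
\begin{equation*}
T=\nabla^2w-\frac{\Delta w}ng,\qquad P=\frac{dw\otimes dw}w-\frac Zng,
\end{equation*}
and note that $|P|^2=\frac{n-1}nZ^2$. Inequality \eqref{Rei} becomes
\begin{equation}\label{L1}
\int_M\left(\frac{n-1}n\alpha^2Z^2-|T|^2\right)\geq\int_\Sigma\left((n-1)(\pt_\nu w)^2+\Big(1-\frac{2\xi}p-2u\xi'\Big)|\nabla^\pt w|^2\right).
\end{equation}
The divergence theorem for the vector field $Z\nabla w$ gives
\begin{equation}\label{L2}
\int_M\left(2\langle T,P\rangle-\Big(1+\frac{n+2}n\alpha\Big)Z^2\right)=\int_\Sigma\frac\xi p\left((\pt_\nu w)^2+|\nabla^\pt w|^2\right).
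\end{equation}
Add $\kappa$ times \eqref{L2} to \eqref{L1}. By \eqref{alg} the interior terms form a square, and we arrive at
\begin{equation*}
-\int_M|T-\kappa P|^2\geq\int_\Sigma\left(\Big(n-1+\frac{\kappa\xi}p\Big)(\pt_\nu w)^2+(1-\vartheta\xi-2u\xi')|\nabla^\pt w|^2\right).
\end{equation*}
By \eqref{xi}, the first coefficient on the right is positive and the second is nonnegative. Hence $\pt_\nu w=0$ on $\Sigma$. So $u$ is harmonic with zero Neumann data, and it is constant.
\end{proof}

We shall apply Proposition~\ref{prop3} to minimizers of two subcritical variational problems. In both cases a nonnegative minimizer exists by the compactness of the trace embedding. It is smooth and positive by elliptic regularity \cite{Che84}, the maximum principle and the Hopf lemma.

\subsection{Proof of Theorem~\ref{thm3} for $5\leq n\leq 9$}

Set $\delta=-\vartheta/2=(10-n)/(5n-8)$. Then $0<\delta<1/2$ and $2+\delta<2(n-1)/(n-2)$. Minimize
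\begin{equation*}
\frac{|\Sigma|^{-1}\int_M|\nabla f|^2+\langle f^2\rangle}{\langle|f|^{2+\delta}\rangle^{2/(2+\delta)}}
\end{equation*}
over $H^1(M)$. A suitable multiple of a positive minimizer solves \eqref{NL} with $\xi(s)=s^\delta-1$. Here $2s\xi'+\vartheta\xi=2\delta<1$, so the minimizer is constant by Proposition~\ref{prop3}. The minimum is therefore $1$.

The numerator, evaluated on harmonic extensions, thus defines a form on $L^2(\Sigma)$ with normalized area to which Lemma~\ref{CLR} applies, with
\begin{equation*}
c_0=1,\qquad\gamma=\frac{2+\delta}\delta=\frac{9n-6}{10-n}.
\end{equation*}
Using the subspace $E_k$ and $V=\sigma_k+2$, and then \eqref{Esc}, we get
\begin{equation*}
k+1\leq e^{\gamma-1}(\sigma_k+2)^\gamma\leq e^{\gamma-1}(5\sigma_k)^\gamma.
\end{equation*}
This proves \eqref{low9}.

\subsection{Proof of Theorem~\ref{thm3} for $n\geq 10$}

Now $\vartheta\geq 0$, and \eqref{xi} excludes every growing power. It still allows functions $\xi$ which increase slowly in $\log s$, and these lead to the following inequality.

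\begin{prop}\label{prop4}
Let $n\geq 10$, and let $\sigma>0$ satisfy $\vartheta\sigma<1$. Set $L=\exp(3\sigma/(1-\vartheta\sigma))$. Then every $f\in H^1(M)$ with $\langle f^2\rangle=1$ satisfies
\begin{equation}\label{super}
\frac1{|\Sigma|}\int_M|\nabla f|^2\geq\sigma\left(1-L\langle|f|\rangle\right).
\end{equation}
\end{prop}

\begin{proof}
By the choice of $L$, there is a smooth function $\phi$ on $[0,\infty)$ with
\begin{equation*}
\phi=0\text{ on }[0,1],\qquad\phi=\sigma\text{ on }[L,\infty),\qquad 0\leq 2s\phi'(s)\leq 1-\vartheta\sigma.
\end{equation*}
Let $F(s)=2\int_0^{|s|}r\phi(r)\,dr$. For $s\geq 0$ we have $0\leq F(s)\leq\sigma s^2$ and
\begin{equation}\label{F}
F(s)\geq\sigma(s^2-Ls),\qquad 0\leq s^2\phi(s)-F(s)=\int_0^sr^2\phi'(r)\,dr\leq\frac{s^2}4.
\end{equation}
For $t\in[0,1]$ define
\begin{equation*}
e(t)=\min\left\{\frac1{|\Sigma|}\int_M|\nabla f|^2-t\langle F(f)\rangle:\ f\in H^1(M),\ \langle f^2\rangle=1\right\}.
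\end{equation*}
This function is Lipschitz in $t$, and $e(0)=0$. By the first inequality in \eqref{F}, it suffices to show that $e(1)\geq 0$.

Suppose not. Then there is $t\in(0,1]$ with $-1/2\leq e(t)<0$. A positive minimizer $u$ for $e(t)$ solves \eqref{NL} with $\xi=t\phi+\lambda$, where $\lambda$ is a Lagrange multiplier. Testing the equation with $u$ and using \eqref{F}, we find
\begin{equation*}
\lambda=e(t)-t\langle u^2\phi(u)-F(u)\rangle\in[-3/4,0).
\end{equation*}
Thus $-1\leq\xi\leq\sigma$. Since $\vartheta\geq 0$, it follows that
\begin{equation*}
2s\xi'+\vartheta\xi\leq(1-\vartheta\sigma)+\vartheta\sigma=1.
\end{equation*}
By Proposition~\ref{prop3} we have $u\equiv1$. But then $e(t)=-tF(1)=0$, which is a contradiction.
\end{proof}

Apply \eqref{super} to the function given by Lemma~\ref{lem-L1}. For every $\sigma>0$ with $\vartheta\sigma<1$, we obtain
\begin{equation}\label{final}
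\sigma_k\geq\sigma\left(1-C\exp\Big(\frac{3\sigma}{1-\vartheta\sigma}\Big)\,\sigma_k^{1/2}\,k^{-\frac1{2(n-1)}}\right).
\end{equation}

\textbf{Case 1}: $n=10$. Then $\vartheta=0$, and we may take $\sigma=2\sigma_k$. This gives
\begin{equation*}
k^{1/18}\leq C\sigma_k^{1/2}e^{6\sigma_k}\leq Ce^{7\sigma_k}.
\end{equation*}
Together with \eqref{Esc}, this proves \eqref{low10}.

\textbf{Case 2}: $n\geq 11$. Fix $\sigma\in(0,1/\vartheta)$. If $\sigma_k\leq\sigma$, then \eqref{final} gives
\begin{equation*}
\sigma_k\geq\sigma-C(n,\sigma)k^{-\frac1{2(n-1)}},
\end{equation*}
and otherwise this inequality is trivial. It is uniform in $M\in\M_n$, so $\lim_kS_k(n)\geq\sigma$. Letting $\sigma\to1/\vartheta$, we obtain the lower bound in \eqref{main}.

This completes the proof of Theorem~\ref{thm3}. Theorem~\ref{thm0} follows from Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}.

\subsection{Discussion on the rates}\label{sec5.4}

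Three points are left open. First, we do not know whether \eqref{weyl} holds on $\M_n$ for $5\leq n\leq 9$. The proof of Theorem~\ref{thm2} would need a bound for $\int_\Sigma\beta^{2-n}$, whereas \eqref{div} controls only $\int_\Sigma\beta^{-2}$. Second, the order of $S_k(10)$ is located only between $\log k$ and $k^{1/10}$. Third, for $n\geq 11$ we have not found the exact value of the limit in \eqref{main}.

\section*{Appendix}

Here we compute the Ricci curvature and the Hessians used in Section~\ref{sec3}. A symmetric $2$-tensor on $B\times\R^l$ is written as a triple consisting of its $TB$-block, its mixed block and its $\R^l$-block.

\begin{prop}\label{prop-A}
Let $K_1,\dots,K_l$ be smooth symmetric $2$-tensors on $B$, let $\rho>0$, and let $G$ be given by \eqref{G}. Along $B\times\{0\}$ we have
\begin{equation*}
Ric_G=\Big(Ric_{g_B}+\sum_iK_i,\ \ 0,\ \ \sum_i\big(\operatorname{tr}K_i+(l-1)\rho\big)dx_i^2\Big).
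\end{equation*}
For $f\in C^\infty(B)$ we have, as $x\to0$ and uniformly on compact subsets of $B$,
\begin{align*}
\nabla^2_Gx_i&=\big(-x_iK_i+O(|x|^3),\ \ 0,\ \ O(|x|)\big),\\
\nabla^2_G|x|^2&=\big(O(|x|^2),\ \ 0,\ \ 2|dx|^2+O(|x|^2)\big),\\
\nabla^2_Gf&=\big(\nabla^2f+O(|x|^2),\ \ O(|x|),\ \ 0\big).
\end{align*}
\end{prop}

\begin{proof}
Use Greek indices for coordinates on $B$ and Latin indices for $x$. Since $G_{\alpha j}=0$ and $G_{ij}$ depends only on $x$, the Christoffel symbols of $G$ are
\begin{align*}
&\Gamma^i_{\alpha\beta}=x_i(K_i)_{\alpha\beta}+O(|x|^3),&&\Gamma^i_{\alpha j}=0,&&\Gamma^i_{jm}=O(|x|),\\
&\Gamma^\gamma_{\alpha\beta}=\Gamma^\gamma_{\alpha\beta}(g_B)+O(|x|^2),&&\Gamma^\gamma_{\alpha j}=O(|x|),&&\Gamma^\gamma_{jm}=0.
\end{align*}
The three formulas for the Hessians follow at once.

These expressions also show that $B\times\{0\}$ and the fibres over the points of $B$ are totally geodesic. The fibres have constant curvature $\rho$. At $x=0$, the plane spanned by a unit vector $e\in TB$ and $\pt_{x_i}$ has sectional curvature
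\begin{equation*}
-\tfrac12\,\pt_{x_i}^2G(e,e)=K_i(e,e).
\end{equation*}
Summing sectional curvatures gives $Ric_G(e,e)$ and $Ric_G(\pt_{x_i},\pt_{x_i})$. Finally, each reflection $x_i\mapsto-x_i$ is an isometry of $G$. Hence at $x=0$ we have $Ric_G(e,\pt_{x_i})=0$, and $Ric_G(\pt_{x_i},\pt_{x_j})=0$ for $i\neq j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cai25} X.~Cai, \emph{Uniqueness results for positive harmonic functions on manifolds with nonnegative Ricci curvature and strictly convex boundary}, arXiv:2511.09994.

\bibitem{Che84} P.~Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{CGGS24} B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{CGH20} B.~Colbois, A.~Girouard and A.~Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. \textbf{278} (2020), 108409.

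\bibitem{Dav89} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{Esc97} J.~F.~Escobar, \emph{The geometry of the first non-zero Stekloff eigenvalue}, J. Funct. Anal. \textbf{150} (1997), 544--556.

\bibitem{Esc99} J.~F.~Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem{FLS09} R.~L.~Frank, E.~H.~Lieb and R.~Seiringer, \emph{Equivalence of Sobolev inequalities and Lieb--Thirring inequalities}, arXiv:0909.5449.

\bibitem{GH26} A.~Girouard and T.~H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem{GHW21} Q.~Guo, F.~Hang and X.~Wang, \emph{Liouville type theorems on manifolds with nonnegative curvature and strictly convex boundary}, Math. Res. Lett. \textbf{28} (2021); arXiv:1912.05574.

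\bibitem{JS26} R.~Jiang and L.~Sun, \emph{Counterexamples to Wang's conjecture}, arXiv:2609.13079.

\bibitem{LS97} D.~Levin and M.~Solomyak, \emph{The Rozenblum--Lieb--Cwikel inequality for Markov generators}, J. Anal. Math. \textbf{71} (1997), 173--193.

\bibitem{LY80} P.~Li and S.-T.~Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem{LY86} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Lot03} J.~Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem{Pay70} L.~E.~Payne, \emph{Some isoperimetric inequalities for harmonic functions}, SIAM J. Math. Anal. \textbf{1} (1970), 354--359.

\bibitem{PS19} L.~Provenzano and J.~Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory \textbf{9} (2019), 349--377.

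\bibitem{Rei77} R.~C.~Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{SWW26} J.~Sun, L.~Wang and T.~Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{Wan21} X.~Wang, \emph{On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below}, J. Geom. Anal. \textbf{31} (2021); arXiv:1908.03069.

\bibitem{Wan26} Z.~Wang, \emph{Sharp Steklov bounds and quantitative rigidity of convex domains}, arXiv:2612.27131.

\bibitem{XX24} C.~Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024), 759--778.

\bibitem{Xio18} C.~Xiong, \emph{Comparison of Steklov eigenvalues on a domain and Laplacian eigenvalues on its boundary in Riemannian manifolds}, J. Funct. Anal. \textbf{275} (2018), 3245--3258.

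\bibitem{Xio22} C.~Xiong, \emph{On the spectra of three Steklov eigenvalue problems on warped product manifolds}, J. Geom. Anal. \textbf{32} (2022), Paper No.~153.

\end{thebibliography}

\end{document}
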